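\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\polylog}{polylog}

\title{Streaming Algorithms for Robust Statistics\\ with a Majority of Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study list-decodable mean estimation in the streaming model. Only an $\alpha$-fraction of the points in $\R^d$ are inliers, their covariance is at most the identity, and the goal is a list of $O(1/\alpha)$ vectors, one of which is near their mean. The best possible error is $\Theta(\alpha^{-1/2})$, and the list alone occupies $d/\alpha$ words. Earlier algorithms with comparable error store the dataset.

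Our main result is a single-pass algorithm for a worst-case dataset presented in a worst-case order. For every fixed $\gamma>0$, it has error $\tilde O(\alpha^{-1/2})$ and memory $\tilde O(d/\alpha+d^{1+\gamma})$. With another choice of parameters, both are within $d^{o(1)}$ of optimal for all $\alpha$. For i.i.d.\ streams we obtain the optimal error $O(\alpha^{-1/2})$ with memory $\tilde O(d/\alpha)$ and $\tilde O(d+1/\alpha)$ samples. Both results give single-pass algorithms for clustering heavy-tailed mixtures.
\end{abstract}

\section{Introduction}

This paper is about estimating a high-dimensional mean from a stream in which most points are outliers. When the inliers form a fraction $\alpha\le 1/2$ of the data, several groups of points may be equally plausible, and the best one can do is to return a short list of candidates. This task is called \emph{list-decodable mean estimation} \cite{CSV17}. It is the basic robust estimation problem in this regime, and a standard route to clustering, since each component of a mixture can play the role of the inliers. Its published algorithms keep the dataset in memory, which takes $\Omega(d^2/\alpha)$ words.

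Diakonikolas, Kane, Pensia and Pittas \cite{DKPP22} showed that memory $\tilde O(d)$ suffices for robust mean estimation if the outliers are a small minority and the stream is i.i.d. They left open what happens for clustering and mixture models, and whether subquadratic memory suffices when an adversary chooses both the outliers and the order. These difficulties compound. If the inliers are a minority and the order is adversarial, then no part of the stream need resemble any other, and all the inliers may sit in one short stretch. We ask:
\begin{center}
\emph{Can we list-decode a mean in one pass, whatever the order of the data,\\ with little more memory than the answer takes?}
\end{center}

\subsection{Our Results}

We answer this question affirmatively. We write $k=1/\alpha\ge2$, and $\tilde O$ hides factors polylogarithmic in $dk$.

\begin{definition}[Inliers]
A distribution $G$ on $\R^d$ is an \emph{$\alpha$-component} of $P$ if $\Cov(G)\preceq I$ and $P=\alpha G+(1-\alpha)B$ for some distribution $B$. The \emph{error} of a list is its Euclidean distance from the mean $\mu$ of $G$.
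\end{definition}

\begin{definition}[Streaming Models]
In the \emph{arbitrary-order model}, a sequence $x_1,\dots,x_n$ of known length is fixed independently of the algorithm's coins and is read once. Here $P$ is uniform on the sequence, and $G$ is uniform on $\{x_t\}_{t\in T}$ for an unknown set $T$ of at least $\alpha n$ indices. In the \emph{i.i.d.\ model}, the algorithm reads independent samples from $P$, each once.
\end{definition}

As in the main body of \cite{DKPP22}, memory is the number of real numbers stored.

\subsubsection*{Streams in Arbitrary Order}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\ge3$, $0<\tau<1/2$, and let $h$ be an integer with $1\le h\le\sqrt{\log d}$. There is a polynomial-time algorithm in the arbitrary-order model that uses memory
\[
d\,\bigl(k+d^{1/h}\bigr)\,(\log d)^{O(h)}\log(1/\tau)
\]
and returns $O(k)$ vectors. For every $\alpha$-component, with probability at least $1-\tau$, the error is at most $\sqrt k\,(C\log d)^{h+6}$, where $C$ is an absolute constant.
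\end{theorem}

Error $\Omega(\sqrt k)$ and $\Omega(dk)$ bits of memory are necessary (Appendix~\ref{app}). Two choices of $h$ are of particular interest.
\begin{enumerate}
\item For constant $h$, the error is $\tilde O(\sqrt k)$ and the memory is $\tilde O(dk+d^{1+1/h})$. So both are optimal up to polylogarithmic factors whenever $k\ge d^{\Omega(1)}$.
\item For $h\approx\sqrt{\log d/\log\log d}$, both are within $\exp(O(\sqrt{\log d\log\log d}))=d^{o(1)}$ of optimal, for every $k$.
\end{enumerate}
For comparison, keeping $O(k)$ random points gives error $O(\sqrt d)$.

The theorem makes no distributional assumption. It covers an adversary who sees $\alpha n\ge d$ samples from a bounded-covariance distribution, adds arbitrary outliers, and permutes the result. Indeed, with probability $1-e^{-\Omega(\alpha n)}$, half of those samples have second moment $O(1)\cdot I$ about the population mean \cite[Proposition 1.1]{CSV17}.

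\subsubsection*{Independent Samples}

In the i.i.d.\ model we remove the dependence of the error on $d$.

\begin{theorem}\label{thm:iid}
There is an algorithm in the i.i.d.\ model that reads $(d+k)\polylog(dk/\tau)$ samples, uses memory $dk\polylog(dk/\tau)$, runs in time $(d+k)^2\polylog(dk/\tau)$, and returns $O(k)$ vectors. For every $\alpha$-component, with probability at least $1-\tau$, the error is $O(\sqrt k)$.
\end{theorem}

The error and list size are optimal up to constants, and the memory and sample size up to logarithmic factors. The sample size $\Omega(dk)$ quoted in the batch literature refers to a model in which the outliers may depend on the inliers.

\subsubsection*{Beyond Mean Estimation}

\begin{theorem}[Streaming Clustering]\label{thm:cluster}
In either model, let $E\ge\sqrt k$ be the error bound of the corresponding theorem. Suppose that $P=\sum_{i=1}^s\pi_iG_i+\epsilon B$, where $s$ is unknown, $\pi_i\ge\alpha$, $\epsilon\le\alpha/10$, and each $G_i$ is an $\alpha$-component. Suppose that the means of the $G_i$ are pairwise at least $CE$ apart, for a large constant $C$. With the resources of that theorem times $\polylog(k/\tau)$, plus polynomial post-processing time, one can find exactly $s$ centers, one within $O(E)$ of each mean, with probability at least $1-\tau$. The nearest-center rule then labels $99\%$ of every $G_i$ correctly.
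\end{theorem}

For i.i.d.\ streams the separation $C\sqrt k$ is optimal even with unlimited memory; see \cite{DKKLT22,DKLP23}. The case $s=1$ is ordinary robust mean estimation. In arbitrary order it gives memory $\tilde O(d^{1+\gamma})$ and error $\polylog(d)$. We do not obtain dimension-independent error in that model.

\subsection{Overview of Techniques}

\paragraph{Arbitrary order.}
Fast filters score points using a high power of the covariance matrix. The algorithm of \cite{DKPP22} spends a fresh batch on each factor of this power, which requires the batches to be statistically alike.

We use a different matrix. Cut the stream into $K$ groups, and let $A$ be the part of the Gram matrix that pairs each point with the points of earlier groups. Any power of $A$ can be applied to a vector in one pass. The matrix $A$ is nilpotent, so its eigenvalues carry no information. However, $A+A^\top$ is nearly positive semidefinite, and a Landau--Kolmogorov inequality shows that if a high power of $A$ is small, then so is the whole Gram matrix. We keep this power small by rejecting points with large scores. If each group has bounded spectral norm, their union then has the same bound up to a factor $O(\log^2d)$. Applying this step at $h$ nested time scales, with $K\approx d^{1/h}$, controls the entire stream.

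We must also show that inliers are rarely rejected. Their scores have two sources. The first is their spread around $\mu$. The scoring matrices change slowly enough to be dominated by one matrix of small trace, so the order of arrival cannot inflate this part. The second is $\mu$ itself. To control it, we add the heavy directions of the scoring matrices to a growing subspace $W$ and project them out of all later points. If $\mu$ stayed far from $W$, the surviving inliers would violate the spectral bound. So $\mu$ ends up near $W$, which has dimension about $k$, and it suffices to project a few random points onto $W$.

\paragraph{Independent samples.}
We first cut space with random grids until each cell has polylogarithmic scatter. In such a cell, Lipschitz functions of the scatter matrix can be sketched from polylogarithmically many batches. We then filter until only $O(k)$ large eigenvalues remain, measuring progress by a log-determinant. Finally, we cluster in a sketch of the large eigenspace.

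\subsection{Prior and Related Work}

The first efficient list-decoding algorithm is due to \cite{CSV17}. Faster ones appear in \cite{DKK20,CMY20,DKKLT21,DKKLT22}, all in the batch setting. Streaming robust estimators are given in \cite{DKPP22,DKPP23a,DKPP23b}, for i.i.d.\ data with a small fraction of outliers. Mixtures of spherical Gaussians without outliers are learned from i.i.d.\ streams in \cite{RKJ17}. We know of no earlier streaming algorithm for list decoding, in either model.

Several of our ingredients are borrowed. The plan of locating a subspace near $\mu$, and the use of whitened scores, come from \cite{DKKLT21}. The tree of cells with a Schatten-norm potential comes from \cite{DKKLT22}, building on \cite{DKS18}. Fresh batches for matrix products come from \cite{DKPP22}, and random grids from \cite{DIIM04}. Reading each random sketch only once is the sketch switching technique of \cite{BJWY20}. Lemma~\ref{lem:lk} is a variant of classical inequalities for dissipative operators \cite{Kato71}. The closest work on adversarial order is that of Price and Xun \cite{PX24}, who find a top eigenvector in near-linear memory given a large spectral gap. They also control a slowly moving vector by a dyadic decomposition. Our data need not have a gap.

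\subsection{Organization}

Section~\ref{sec:prelim} collects background. Sections~\ref{sec:order}, \ref{sec:iid} and \ref{sec:app} prove Theorems~\ref{thm:main}, \ref{thm:iid} and \ref{thm:cluster}, respectively. Section~\ref{sec:disc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Basic Facts}

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\lesssim$ for inequality up to an absolute constant. Let
\[
\ell=\lceil C_0\log(2dk)\rceil,
\]
where $C_0$ is a large constant, chosen last. Call a quantity \emph{moderate} if its logarithm is $O(\log(2dk)+\sqrt\ell\log\ell)$. We take $C_0$ large enough that every moderate quantity below is at most $e^{\ell/10}$. An event holds \emph{with high probability} (whp) if it fails with probability at most a moderate multiple of $e^{-\ell}$.

A \emph{dyadic interval} of $[K]$ is a subset of the form $\{a2^i+1,\dots,(a+1)2^i\}$. If $K$ is moderate, each element lies in at most $\ell$ dyadic intervals, and each prefix is a disjoint union of at most $\ell$ of them.

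\begin{fact}[\cite{LM00}]\label{fact:jl}
Let $m=C_1\ell$ for a suitable absolute constant $C_1$, and let $\Gamma\in\R^{m\times d}$ have independent $\mathcal N(0,1/m)$ entries. For every fixed matrix $F$ with $d$ rows, $\frac12\|F\|_F^2\le\|\Gamma F\|_F^2\le2\|F\|_F^2$ with probability at least $1-e^{-2\ell}$.
\end{fact}

\begin{fact}[{\cite[Corollary 10.9]{HMT11}}, with rank and oversampling $r/2$]\label{fact:range}
Let $r\ge8$ be even. Let $Q$ project onto the orthogonal complement of $r$ independent samples from $\mathcal N(0,\Delta)$. Then $\|Q\Delta Q\|\lesssim\tr(\Delta)/r$ with probability $1-O(e^{-r/2})$.
\end{fact}

\begin{fact}[Matrix Bernstein \cite{Tropp12}]\label{fact:bern}
Let $Y_i$ be independent mean-zero matrices with at most $d$ rows and columns. If $\|Y_i\|\le a$, and $\sum_i\E Y_iY_i^\top$ and $\sum_i\E Y_i^\top Y_i$ have norm at most $v$, then whp $\|\sum_iY_i\|\lesssim\sqrt{v\ell}+a\ell$.
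\end{fact}

\begin{fact}[{\cite[Lemma 7]{JLT20}}]\label{fact:trace}
If $0\preceq S'\preceq S$ and $q$ is a positive integer, then $\tr(S'^q)\le\tr(S^{q-1}S')$.
\end{fact}

\subsection{Boosting the Success Probability}\label{sec:boost}

It suffices to prove Theorems~\ref{thm:main} and \ref{thm:iid} with success probability $0.9$. Suppose that one run has error at most $E$ with this probability, and make $s=O(\log(1/\tau))$ independent runs. With probability $1-\tau$, at least $s/2$ of them succeed.

Call a candidate \emph{popular} if at least $s/2$ lists have a point within $2E$ of it. Return a maximal set of popular candidates that are pairwise more than $4E$ apart. Every candidate within $E$ of $\mu$ is popular, so the error is at most $5E$. The balls of radius $2E$ around the returned points are disjoint, and each holds $s/2$ of the $O(ks)$ candidates. So $O(k)$ points are returned. For the running time in Theorem~\ref{thm:iid}, we measure these distances after a Johnson--Lindenstrauss projection, which changes only the constants.

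\section{List Decoding in Arbitrary Order}\label{sec:order}

\subsection{Certifying a Spectral Bound in One Pass}

\begin{lemma}\label{lem:lk}
Let $A$ be a real square matrix with $A+A^\top\succeq-I$ and $\|A^\ell\|\le2^\ell$. Then $A+A^\top\preceq(16\ell^2-1)I$.
\end{lemma}
\begin{proof}
For a unit vector $a$, let $y(s)=e^{-sA}a$. Then $\frac{d}{ds}\|y\|^2=-y^\top(A+A^\top)y\le\|y\|^2$, so $\|y(s)\|\le2$ on $[0,1]$. On this interval, $f(s)=a^\top y(s)$ satisfies $|f|\le2$ and $|f^{(\ell)}|\le2^{\ell+1}$. Its Taylor polynomial $p$ of degree $\ell-1$ at $0$ therefore satisfies $|p|\le2+2^{\ell+1}/\ell!\le4$ on $[0,1]$. The Markov brothers' inequality gives
\[
|a^\top Aa|=|p'(0)|\le2(\ell-1)^2\max_{[0,1]}|p|\le8(\ell-1)^2.\qedhere
\]
\end{proof}

Consider a sequence of vectors $u_t\in\R^d$, cut into consecutive groups $1,\dots,K$. Let $g(t)$ be the group of $t$, and let $S_g=\sum_{g(t)=g}u_tu_t^\top$. A \emph{chain} draws independent standard Gaussians $\gamma_t$ and computes, for $g\le K+1$,
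\[
v_g^{(0)}=\sum_{g(t)<g}\gamma_tu_t,\qquad v_g^{(i+1)}=\sum_{f<g}S_fv_f^{(i)}\quad(0\le i\le\ell-2).
\]
The vector $v_f^{(i)}$ is known when group $f$ begins, so $S_fv_f^{(i)}$ can be accumulated point by point. Hence a chain runs in one pass and stores $O(\ell)$ vectors.

A \emph{probe} consists of $\ell$ independent chains, numbered $0,\dots,\ell-1$. Its value $V_g$ is the sum over $i$ of the vector $v_g^{(i)}$ of chain $i$. For an interval $J=\{g,\dots,g'\}$, let $V_J=V_{g'+1}-V_g$. With the $u_t$ held fixed, these are centered Gaussian vectors, and we set
\[
\Sigma_g=\Cov(V_g),\qquad\Delta_J=\Cov(V_J).
\]
Note that $\Sigma_g=\Delta_{[g-1]}$ depends only on the groups before $g$.

\begin{lemma}\label{lem:node}
Suppose that $Kd\le4^\ell$, and that $S_g\preceq I$ and $\tr(S_g\Sigma_g)\le d$ for all $g\le K$. Then $\sum_gS_g\preceq16\ell^2I$, and $\tr\Delta_J\le17\ell^2d|J|$ for every interval $J\subseteq[K]$.
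\end{lemma}
\begin{proof}
Let $A_{ts}=\langle u_t,u_s\rangle$ if $g(s)<g(t)$, and $A_{ts}=0$ otherwise. By induction on $i$,
\[
v_g^{(i)}=\sum_{g(t)<g}(A^i\gamma)_t\,u_t\qquad\text{and}\qquad\langle u_t,v_{g(t)}^{(i)}\rangle=(A^{i+1}\gamma)_t .
\]
Therefore
\begin{equation}\label{eq:rows}
\tr(S_g\Sigma_g)=\sum_{i=1}^{\ell}\ \sum_{g(t)=g}\E\,(A^i\gamma)_t^2 .
\end{equation}
Summing over $g$ gives $\|A^\ell\|_F^2\le Kd\le4^\ell$. The Gram matrix of the $u_t$ is $A+A^\top+D$, where $D$ is block diagonal, and $D\preceq I$ because $S_g\preceq I$. In particular $A+A^\top\succeq-I$. By Lemma~\ref{lem:lk}, the Gram matrix has norm at most $16\ell^2$, and so does $\sum_gS_g$.

It follows that $\|\sum_tc_tu_t\|^2\le16\ell^2\sum_tc_t^2$ for all scalars $c_t$. Applying this to chains $1,\dots,\ell-1$ and using \eqref{eq:rows},
\[
\tr\Delta_J\le\sum_{g\in J}\tr S_g+16\ell^2\sum_{g\in J}\tr(S_g\Sigma_g)\le17\ell^2d|J|.\qedhere
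\]
\end{proof}

\subsection{Setup and Algorithm Description}

In this section we put $k=\lceil2/\alpha\rceil$, which affects only constants. For $t\in T$ let $z_t=x_t-\mu$, so that
\begin{equation}\label{eq:cov}
\sum_{t\in T}z_tz_t^\top\preceq|T|\,I .
\end{equation}
At least $3/4$ of the inliers have $\|z_t\|\le2\sqrt d$. If $k>d$, then $4k$ random stream points already have error $2\sqrt k$ with probability $0.9$. So we assume $k\le d$, and thus $\ell=O(\log d)$. Set
\[
\kappa=16\ell^2,\qquad K=\lceil\kappa\,(4d\ell^2)^{1/h}\rceil,\qquad\rho_0=\ell^6\sqrt{k\kappa^h}.
\]
Since $h\le\sqrt\ell$, the number $K^{h+1}$ is moderate. We repeat each point $\lceil K^h/n\rceil$ times and append fewer than $K^h$ zeros. After this, $K^h$ divides $n$, \eqref{eq:cov} still holds, and $|T|\ge n/k$.

\paragraph{Blocks and scales.}
For $0\le j\le h$, cut the stream into \emph{level-$j$ blocks} of length $n_j=n/K^{h-j}$. A block of level $j\ge1$ consists of $K$ blocks of level $j-1$, which are its \emph{groups}. The \emph{scales} are $\rho=\rho_0,2\rho_0,4\rho_0,\dots$, up to the first value that is at least $2\sqrt d$. There are at most $\ell$ of them. A scale is a guess for the current distance from $\mu$ to $W$. For each scale define
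\[
\Lambda_j=\frac{\rho^2n}{k\ell^2\kappa^{h-j}},\qquad\theta_j=\frac{\Lambda_j}{n_j}.
\]
All scales run in parallel. They share the subspace $W$ and nothing else.

\paragraph{Probes.}
For each scale, a block of level $j\ge1$ creates the following probes when it begins, and discards them when it ends:
\begin{itemize}
\item $m$ \emph{test probes} for each group $g$;
\item $r_J=2\lfloor\ell^6\rho^2|J|/\theta_{j-1}\rfloor$ \emph{range probes} for each dyadic interval $J\subseteq[K]$.
\end{itemize}
All of them are fed the same vectors $u_t$ throughout the block, and each is read only once. The matrices $S_g,\Sigma_g,\Delta_J$ of the block are those determined by the vectors actually fed.

\begin{algorithm}[h]
\caption{List decoding in arbitrary order}\label{alg:order}
Let $W=\{0\}$. Draw $4k\ell$ \emph{seed indices} and $4k$ \emph{output indices} from $[n]$, uniformly and independently. For $t=1,\dots,n$:
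\begin{enumerate}
\item If $t$ is an output index, store $x_t$. If $t$ is a seed index, add $x_t$ to $W$.
\item Let $Q_t$ be the projector onto $W^\perp$, and let $y_t=Q_tx_t$.
\item For each scale, say that $t$ \emph{passes level $0$} if $\|y_t\|^2\le\theta_0$. Then, for $j=1,\dots,h$, do the following in the current level-$j$ block.
\begin{enumerate}
\item If group $g$ begins at $t$, let $U$ be the matrix whose rows are the values $V_g/\sqrt m$ of its test probes. Keep $U$ until the group ends.
\item Say that $t$ \emph{passes level $j$} if it passes level $j-1$ and $\|Uy_t\|^2\le d\theta_{j-1}/4$.
\item Feed the probes $u_t=y_t/\sqrt{\Lambda_{j-1}}$ if $t$ passes level $j$, and $u_t=0$ otherwise.
\item For each dyadic $J$ that ends at $t$, add the vectors $V_J$ of its range probes to $W$.
\end{enumerate}
\end{enumerate}
Return the projections of the stored points onto $W$.
\end{algorithm}

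\paragraph{Resources.}
Fix a scale and a level $j$. There are $n/n_{j-1}$ groups in the whole stream, each in at most $\ell$ dyadic intervals. So the total number of range probes is at most
\[
2\ell^7\rho^2n/\Lambda_{j-1}\le2\ell^9k\kappa^h.
\]
Summing over scales and levels and adding the seeds gives
\begin{equation}\label{eq:dim}
\dim W\le\ell^{12}k\kappa^h=\rho_0^2 .
\end{equation}
At any time there are also at most $\ell hKm$ test probes. A probe stores $O(\ell^2)$ vectors, so the memory is $d\,(k\kappa^h+d^{1/h})\,\ell^{O(1)}$. The running time is polynomial.

\subsection{Establishing the Deterministic Conditions}

Call an index $t$ \emph{distorted} if, for some scale and some level $j\ge1$, the score $\|Uy_t\|^2$ is not within a factor of $2$ of $y_t^\top\Sigma_{g(t)}y_t$.

\begin{condition}\label{cond}
The following hold.
\begin{enumerate}
\item At most $ne^{-\ell}$ indices are distorted.
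\item For every scale, block and dyadic $J$ with $r_J\ge2\ell$, and every $t$ after the end of $J$, we have $\|Q_t\Delta_JQ_t\|\lesssim\tr(\Delta_J)/r_J$.
\item At least $|T|/2$ indices $t\in T$ satisfy $\|Q_t\mu\|\le2\sqrt d$.
\end{enumerate}
\end{condition}

\begin{lemma}
Condition~\ref{cond} holds whp.
\end{lemma}
\begin{proof}
The Gaussians of a probe influence nothing else until that probe is read. Take the test probes of one group $g$, or the range probes of one interval $J$, and condition on all other randomness. The vectors fed to these probes before they are read are then fixed. So the values read are independent samples from $\mathcal N(0,\Sigma_g)$ or $\mathcal N(0,\Delta_J)$, respectively.

Item 2 now follows from Fact~\ref{fact:range} and a union bound, because the range of $Q_t$ only shrinks.

For Item 1, let $U$ belong to group $g$ of a level-$j$ block. During this group, $U$ affects only which indices pass levels $j,\dots,h$, and hence only the probes of those levels. None of these is added to $W$ before the group ends. So the vectors $y_t$ of the group are also fixed by our conditioning. By Fact~\ref{fact:jl}, each $t$ is distorted with probability at most $\ell he^{-2\ell}$, and Markov's inequality gives Item 1.

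For Item 3, at least $|T|/4\ge n/(4k)$ of the first $\lceil|T|/2\rceil$ inliers have $\|z_t\|\le2\sqrt d$. With probability at least $1-e^{-\ell}$ one of them is a seed. From that index on, $\|Q_t\mu\|\le2\sqrt d$.
\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:order}: Proof of Theorem~\ref{thm:main}}

From now on we assume Condition~\ref{cond}. The next two lemmas are deterministic and hold for every scale.

\begin{lemma}[Spectral Invariant]\label{lem:inv}
In every level-$j$ block, the indices that pass level $j$ satisfy $\sum_ty_ty_t^\top\preceq\Lambda_jI$. If $j\ge1$, then also $\tr\Delta_J\le17\ell^2d|J|$ for every interval $J$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ the sum has trace at most $n_0\theta_0=\Lambda_0$. For $j\ge1$, the induction hypothesis gives $S_g\preceq I$ for every group. We show that $\tr(S_g\Sigma_g)\le d$ by a second induction on $g$.

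Lemma~\ref{lem:node}, applied to the groups before $g$, gives $\tr\Sigma_g\le17\ell^2dK$. An undistorted index that passes level $j$ has
\[
u_t^\top\Sigma_gu_t\le\frac{d\theta_{j-1}}{2\Lambda_{j-1}}=\frac d{2n_{j-1}},
\]
so these indices contribute at most $d/2$ to $\tr(S_g\Sigma_g)$. Every $u_t$ has $\|u_t\|^2\le\theta_0/\Lambda_0=K^h/n$. So the distorted indices contribute at most $e^{-\ell}K^h\cdot17\ell^2dK\le d/2$.

This completes the second induction. Lemma~\ref{lem:node} now gives both claims, since $\Lambda_j=16\ell^2\Lambda_{j-1}$.
\end{proof}

\begin{lemma}[Inliers Survive]\label{lem:survive}
At most $O(|T|/\ell^3)$ indices $t\in T$ have $\|Q_t\mu\|\le\rho$ and fail to pass level $h$.
\end{lemma}
\begin{proof}
There are at most $ke^{-\ell}|T|\le|T|/\ell^3$ distorted indices. We count the others by the first level that they fail. Recall that $y_t=Q_t\mu+Q_tz_t$.

\emph{Level $0$.} We have $\theta_0=\rho^2(K/\kappa)^h/(k\ell^2)\ge4\rho^2d/k$. Since $k\le d$, failure implies $\|z_t\|^2>\rho^2d/k$. By \eqref{eq:cov}, this happens for at most $k|T|/\rho^2\le|T|/\ell^{12}$ inliers.

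\emph{Level $j\ge1$.} Fix a block, and write $\theta=\theta_{j-1}$. If an undistorted $t$ in group $g$ first fails here, then $y_t^\top\Sigma_gy_t>d\theta/8$. So one of
\[
\mu^\top Q_t\Sigma_gQ_t\mu\qquad\text{and}\qquad z_t^\top Q_t\Sigma_gQ_tz_t
\]
exceeds $d\theta/32$. Let $\mathcal D(g)$ be the dyadic decomposition of $[g-1]$. Then $V_g=\sum_{J\in\mathcal D(g)}V_J$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:dyadic}
\Sigma_g\preceq\ell\sum_{J\in\mathcal D(g)}\Delta_J .
\end{equation}

We first rule out the term involving $\mu$. Every $J\in\mathcal D(g)$ ends before $t$, and we claim that
\[
\|Q_t\Delta_JQ_t\|\lesssim\frac{d\theta}{\ell^3\rho^2}.
\]
If $r_J\ge2\ell$, this follows from Item 2 of Condition~\ref{cond} and the trace bound in Lemma~\ref{lem:inv}. Otherwise $|J|<\theta/(\ell^5\rho^2)$, and the trace bound alone suffices. By \eqref{eq:dyadic} and $\|Q_t\mu\|\le\rho$, the term involving $\mu$ is $O(d\theta/\ell)$, which is less than $d\theta/32$.

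For the term involving $z_t$, we dominate all the matrices $Q_t\Sigma_{g(t)}Q_t$ of the block by a single matrix. Let $\bar\Sigma=\ell\sum_J\Delta_J$, where the sum is over all dyadic $J\subseteq[K]$. Then $\Sigma_g\preceq\bar\Sigma$ for all $g$, and $\tr\bar\Sigma\le17\ell^4dK$.

The ranges of the $Q_t$ are nested. So there is an orthonormal basis of $\R^d$ in which each $Q_t$ projects onto a prefix of the coordinates. For a dyadic $J'\subseteq[d]$, let $\Pi_{J'}$ be the corresponding coordinate projector. Each $Q_t$ is a sum of at most $\ell$ of these, and hence
\[
Q_t\Sigma_gQ_t\preceq F:=\ell\sum_{J'}\Pi_{J'}\bar\Sigma\,\Pi_{J'},\qquad\tr F\le17\ell^6dK .
\]
By \eqref{eq:cov}, $\sum_{t\in T}z_t^\top Fz_t\le|T|\tr F$. So at most $544\,\ell^6K|T|/\theta$ inliers of the block have $z_t^\top Q_t\Sigma_gQ_tz_t>d\theta/32$.

There are $n/(Kn_{j-1})$ blocks at level $j$. Their total count is at most
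\[
\frac{544\,\ell^6\,n|T|}{\Lambda_{j-1}}\le\frac{544\,\ell^8k\kappa^h|T|}{\rho^2}\le\frac{544\,|T|}{\ell^4}.
\]
Summing over the $h\le\ell$ levels proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that the final $W$ is within distance $\rho_0$ of $\mu$. Suppose not, so that $\|Q_t\mu\|>\rho_0$ for all $t$. By Item 3 of Condition~\ref{cond}, there is a scale $\rho$ for which
\[
T'=\{t\in T:\ \rho/2<\|Q_t\mu\|\le\rho\}
\]
has at least $|T|/(2\ell)$ elements. Let $t^*=\max T'$ and $a=Q_{t^*}\mu/\|Q_{t^*}\mu\|$. For $t\in T'$ we have $Q_ta=a$, and so
\[
\langle y_t,a\rangle=\langle x_t,a\rangle=\|Q_{t^*}\mu\|+\langle z_t,a\rangle .
\]
By \eqref{eq:cov}, this is at least $\rho/4$ for all but $16|T|/\rho^2$ indices. Together with Lemma~\ref{lem:survive}, this shows that at least $|T|/(4\ell)$ indices pass level $h$ at scale $\rho$ and have $\langle y_t,a\rangle\ge\rho/4$. Hence
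\[
\sum_{t\text{ passes level }h}\langle y_t,a\rangle^2\ge\frac{\rho^2n}{64k\ell}>\Lambda_h,
\]
which contradicts Lemma~\ref{lem:inv}. This proves the claim.

Let $\Pi$ project onto the final $W$. By \eqref{eq:cov} and \eqref{eq:dim}, at least $3/4$ of the inliers have $\|\Pi z_t\|\le2\rho_0$, and hence $\|\Pi x_t-\mu\|\le3\rho_0$. The output indices are independent of $W$, so one of them is such an inlier with probability at least $1-e^{-3}$. Thus, with probability at least $0.9$, the error is at most $3\rho_0=3\ell^6(4\ell)^h\sqrt k$. Section~\ref{sec:boost} completes the proof.
\end{proof}

\section{Optimal Error from Independent Samples}\label{sec:iid}

\subsection{Setup and Algorithm Description}

We return to $k=1/\alpha$, and rescale so that $\Cov(G)\preceq\sigma^2I$ with $\sigma=1/200$. Set
\[
q=2\ell+1,\qquad b=\ell^4,\qquad R=4b\sqrt d,\qquad\lambda=400b^2,\qquad\eta=\frac1{100\sqrt\lambda}.
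\]
For a weight function $w:\R^d\to[0,1]$, let $P(w)=\E_P\,w$ and $G(w)=\E_G\,w$, and let $\mu_w$ be the mean of $P$ reweighted by $w$. Define the unnormalized scatter matrices
\[
S_{w,c}=\E_P\bigl[w(X)(X-c)(X-c)^\top\bigr],\qquad S_w=S_{w,\mu_w}.
\]
We have $S_{w,c}=S_w+P(w)(\mu_w-c)(\mu_w-c)^\top$. Hence, for $w'\le w$,
\begin{equation}\label{eq:mono}
S_{w'}+P(w')(\mu_{w'}-\mu_w)(\mu_{w'}-\mu_w)^\top=S_{w',\mu_w}\preceq S_w .
\end{equation}
Next, integrate $(\mu-c)(\mu-c)^\top\preceq2(x-c)(x-c)^\top+2(x-\mu)(x-\mu)^\top$ against $w\,dG$, and use $G\le kP$. This gives
\begin{equation}\label{eq:cert}
G(w)\ge\tfrac12\quad\Longrightarrow\quad(\mu-c)(\mu-c)^\top\preceq4kS_{w,c}+4\sigma^2I\quad\text{for all }c .
\end{equation}

A \emph{cell} is a weight function supported in a ball of radius $R$. A \emph{batch} consists of $N=(d+k)\ell^{O(1)}$ fresh samples, and a set of \emph{anchors} of $\lceil2k\ell\rceil$ fresh samples. Anchors are stored, while batches are only streamed. The \emph{center} of a cell $w$ is the $w$-weighted average of a batch. The following lemma is proved in Section~\ref{sec:sketch}.

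\begin{lemma}\label{lem:sketch}
Let $w$ be a cell with $P(w)\ge\alpha/4$, and let $S=S_w$. Whp its center $c$ satisfies $P(w)\|c-\mu_w\|^2\le1$.

Suppose further that either $\phi(s)=s$, or $\|S\|\le\lambda$ and $\phi:[0,\lambda]\to[0,1]$ is $1$-Lipschitz. From $\ell^{O(1)}$ batches, with memory and per-sample time $d\ell^{O(1)}$, one can compute $U=\Gamma M$. Here $\Gamma$ is as in Fact~\ref{fact:jl} and is independent of $(M,c)$, and whp
\[
\|M-\phi(S)^\ell\|_*\le\eta\max\{1,\|\phi(S)^\ell\|_*\}
\]
when $\|\cdot\|_*$ is the spectral norm or the Frobenius norm.
\end{lemma}

We call $U$ a \emph{$\phi$-sketch} of $w$. Given a matrix $U$ with nonzero rows $u_i$ (zero rows are ignored), draw independent uniform shifts $s_i\in[0,1]$ and define the hash
\[
\chi_U(x)=\Bigl(\Bigl\lfloor\frac{\langle u_i,x\rangle}{b\|u_i\|}+s_i\Bigr\rfloor\Bigr)_i .
\]

\begin{algorithm}[h]
\caption{List decoding from independent samples}\label{alg:iid}
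\begin{enumerate}
\item \textbf{Splitting.} Draw $\Gamma$ and anchors. For each value of $\chi_\Gamma$ taken by an anchor, choose one such anchor $z$, and create the indicator cell of $\{x:\chi_\Gamma(x)=\chi_\Gamma(z),\ \|x-z\|\le R\}$.

Then repeat $\ell^2$ times: compute a sketch $U$ of each cell with $\phi(s)=s$, cut the cell into the level sets of $\chi_U$, draw new anchors, and keep the pieces that contain an anchor.
\item \textbf{Filtering.} For each cell $w$, repeat at most $\ell^3$ times:
\begin{enumerate}
\item Compute the center $c$ and a sketch $U$ with $\phi(s)=\min\{s,s^{-1/(2\ell)}\}$. Let $\psi(x)=\|U(x-c)\|^2$.
\item From one batch, compute the empirical versions $\hat Z(\beta)$ of $Z(\beta)=\E_P[w\psi/(1+\beta\psi)]$ for $\beta\in\{0\}\cup\{1,\frac12,\dots,2^{-\ell}\}$.
\item If $\hat Z(0)\le10^6k$, stop. Otherwise take the smallest such $\beta$ with $\hat Z(\beta)\le\hat Z(0)/30$, and replace $w$ by $w/(1+\beta\psi)$.
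\end{enumerate}
\item \textbf{Rounding.} Let $\varrho=100\sqrt k$. Compute a sketch $U$ of each cell $w$ with $\phi(s)=\min\{s,1\}$, and draw anchors. For each anchor $z$ in the support of $w$, let $w_z(x)=w(x)\mathbf 1\{\|U(x-z)\|\le2\varrho\}$. Call $z$ \emph{heavy} if $w_z$ has average at least $\alpha/2$ on a batch.

In each cell, choose a maximal set of heavy anchors with $\|U(z-z')\|>4\varrho$ for all pairs. Return the centers of the chosen $w_z$.
\end{enumerate}
\end{algorithm}

\paragraph{Resources.}
All cells run in parallel on the same batches, and a cell is dropped if one of its centers is undefined. There are $\ell^{O(1)}$ batches. Each round has $O(k\ell)$ cells with disjoint supports, and all stored sketches and centers take $dk\ell^{O(1)}$ words. A sample is routed to its unique cell and updates only that cell, in time $(d+k)\ell^{O(1)}$. The work between batches is $(dk+k^2)\ell^{O(1)}$. The chosen $w_z$ have disjoint supports and empirical mass at least $\alpha/2$, so at most $2k$ vectors are returned.

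\subsection{Sketching Functions of the Scatter Matrix}\label{sec:sketch}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Let $\zeta=\eta/(4\ell)$, $D=\lceil(\lambda/\zeta)^2\rceil$ and $\xi=\zeta/(16D^{3/2})$. Note that $1/\xi=\ell^{O(1)}$.

By Fact~\ref{fact:bern}, whp a batch has average weight at least $P(w)/2$, and the batch average of $w(X)(X-\mu_w)$ has norm $O(R\sqrt{P(w)\ell/N})$. So $P(w)\|c-\mu_w\|^2\lesssim R^2\ell/N$. Let $\hat S$ be the average of $w(X)(X-c)(X-c)^\top$ over a new batch. Each term has norm at most $4R^2$ and expected square at most $4R^2S_{w,c}$. For a suitable $N=(d+k)\ell^{O(1)}$, Fact~\ref{fact:bern} therefore gives, whp,
\[
\|\hat S-S\|\le\xi\max\{1,\|S\|\}.
\]
We can multiply stored vectors by $\hat S$ while its batch goes by.

Next we show how to multiply by a matrix $\hat F$ with $\|\hat F-F\|\le\zeta\max\{1,\|F\|\}$, where $F=\phi(S)$. If $\phi(s)=s$, take $\hat F=\hat S$. Otherwise we evaluate a Bernstein polynomial by de Casteljau's recurrence. Given $v$, start with $v_i=\phi(\lambda i/D)v$ for $0\le i\le D$. Perform $D$ steps, each with a new $\hat S$, of the simultaneous update
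\[
v_i\leftarrow v_i+(\hat S/\lambda)(v_{i+1}-v_i)\qquad(\text{indices modulo }D+1),
\]
and let $\hat Fv$ be the final $v_0$.

With $S$ in place of every $\hat S$, the result is $p(S)v$, where $p(s)=\E\,\phi(\lambda\,\mathrm{Bin}(D,s/\lambda)/D)$. On $[0,\lambda]$ we have $|p-\phi|\le\lambda/(2\sqrt D)\le\zeta/2$. In an eigenbasis of $S$, an exact step is a direct sum of convex combinations of the identity and a cyclic shift, so it has norm at most $1$. An actual step differs from it by at most $2\xi$. The starting tuple has norm at most $\sqrt{D+1}\,\|v\|$. Hence
\[
\|\hat F-p(S)\|\le\sqrt{D+1}\,\bigl((1+2\xi)^D-1\bigr)\le\zeta/2 .
\]

Finally, apply $\ell$ such matrices in turn to the columns of $\Gamma^\top$. This computes $U^\top=M^\top\Gamma^\top$ with $M^\top=\hat F_\ell\cdots\hat F_1$. Write $\|\cdot\|_{2\ell}$ for the Schatten norm, and let $a=\max\{1,\|F\|_{2\ell}\}$. Since $d^{1/(2\ell)}\le2$, we have $\|\hat F_i-F\|_{2\ell}\le2\zeta a$. Expanding the product and applying H\"older's inequality to each term,
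\[
\|M-F^\ell\|_F\le\bigl((1+2\zeta)^\ell-1\bigr)a^\ell\le\eta\max\{1,\|F^\ell\|_F\}.
\]
The same expansion gives the spectral bound.
\end{proof}

We need the sketch to be accurate for weights that are chosen after seeing it.

\begin{lemma}\label{lem:transfer}
Let $U=\Gamma M$, where $\Gamma$ is independent of $M$, of a point $a$, and of a cell $w$. Whp, the \emph{exceptional set} $\{x:\|M(x-a)\|^2>2\|U(x-a)\|^2\}$ has $P$-mass at most $e^{-\ell}$. In that case, if the support of $w$ is within $2R$ of $a$, then for all $w'\le w$,
\begin{equation}\label{eq:transfer}
\tr(MS_{w',a}M^\top)\le2\,\E_P\bigl[w'(X)\|U(X-a)\|^2\bigr]+\|M\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
By Fact~\ref{fact:jl}, the expected mass of the exceptional set is at most $e^{-2\ell}$. Markov's inequality gives the first claim. This set then contributes at most $4R^2e^{-\ell}\|M\|^2\le\|M\|^2$ to the left side of \eqref{eq:transfer}.
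\end{proof}

\subsection{The Splitting Phase}

The analysis follows a single cell. In each round, the \emph{true cell} is the piece of the previous true cell whose hash value is that of $\mu$.

\begin{lemma}\label{lem:split}
With probability at least $0.98$, the true cell $w$ survives the splitting phase, and it ends with $G(w)\ge0.98$ and $\|S_w\|\le\lambda$.
\end{lemma}
\begin{proof}
A row $u_i$ separates $x$ from $\mu$ with probability at most $|\langle u_i,x-\mu\rangle|/(b\|u_i\|)$. So the expected $G$-mass separated from $\mu$ by all hashes along the true cell's path is at most $(\ell^2+1)m/b=O(1/\ell)$. With probability $0.99$ this mass is at most $0.01$. As long as the true piece has $G$-mass at least $1/2$, it contains an anchor whp.

If $\chi_U(x)=\chi_U(\mu)$, then $\|U(x-\mu)\|\le b\|U\|_F$. In the initial round, whp $\|\Gamma\|_F^2\le2d$ and no anchor is exceptional for $M=I$, $a=\mu$. So the anchor of the true cell is within $2b\sqrt d=R/2$ of $\mu$. The cell therefore lies within $2R$ of $\mu$, and the restriction to a ball costs $G$-mass at most $4d/R^2\le0.01$. This proves the claims about survival and $G(w)$.

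Consider a round that takes $S=S_w$ to $S'=S_{w'}$, and suppose $\|S\|>\lambda$. By \eqref{eq:transfer} with $a=\mu$ and Fact~\ref{fact:jl}, whp
\[
\tr(MS'M^\top)\le2b^2\|U\|_F^2+\|M\|^2\le5b^2\|M\|_F^2\le20b^2\tr S^{2\ell}.
\]
We have $S'\preceq S$ by \eqref{eq:mono}. Fact~\ref{fact:trace} and Lemma~\ref{lem:sketch} give
\[
\tr S'^q\le\|S^\ell S'^{1/2}\|_F^2\le\bigl(40b^2+2\eta^2\|S\|\bigr)\tr S^{2\ell}\le0.12\,\|S\|\tr S^{2\ell}\le0.24\tr S^q .
\]
The last step uses $\|S\|\tr S^{2\ell}\le d^{1/q}\tr S^q$, which follows from H\"older's inequality. Initially $\tr S^q\le R^{2q}<e^{\ell^2}$. So $\|S\|\le\lambda$ within $\ell^2$ rounds, and by \eqref{eq:mono} this persists.
\end{proof}

\subsection{The Downweighting Filter}

If $S$ has eigenvalues $s_i$, define
\[
r(S)=\sum_i\min\{s_i,1\}^q,\qquad\Phi(S)=\log\det(I+S^q).
\]
The quantity $r(S)$ is a soft count of the eigenvalues above $1$. For $0\preceq S\preceq\lambda I$, a termwise comparison gives
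\begin{equation}\label{eq:phi}
r(S)/2\le\Phi(S)\le\ell^2r(S),\qquad\sum_i\min\{s_i,1\}^{2\ell}\le2r(S)+1 .
\end{equation}
In the last sum, the eigenvalues below $1/2$ contribute at most $d4^{-\ell}\le1$.

\begin{lemma}\label{lem:potential}
Let $0\preceq S'\preceq S$, and let $H=\phi(S)^\ell$ with $\phi(s)=\min\{s,s^{-1/(2\ell)}\}$. Then $\Phi(S')\le\Phi(S)-\frac12\tr(H^2(S-S'))$.
\end{lemma}
\begin{proof}
Exterior powers preserve the order of positive semidefinite matrices, and $\det(I+Y)=\sum_j\tr(\wedge^jY)$. Applying Fact~\ref{fact:trace} to $\wedge^jS'\preceq\wedge^jS$ and summing over $j$ gives $\det(I+S'^q)\le\det(I+S^\ell S'S^\ell)$. By concavity of $\log\det$,
\[
\Phi(S')\le\Phi(S)-\tr\bigl((I+S^q)^{-1}S^{2\ell}(S-S')\bigr).
\]
It remains to note that $s^{2\ell}/(1+s^q)\ge\frac12\min\{s^{2\ell},1/s\}=\frac12\phi(s)^{2\ell}$.
\end{proof}

\begin{lemma}\label{lem:filter}
Assume the conclusion of Lemma~\ref{lem:split}. Whp the true cell stops within $\ell^3$ rounds, and at that point $G(w)\ge0.88$ and $r(S_w)\le3\cdot10^6k$.
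\end{lemma}
\begin{proof}
Consider a round that starts with $G(w)\ge1/2$. All statements below hold whp. Write $S=S_w$, $\bar S=S_{w,c}$, $r=r(S)$ and $H=\phi(S)^\ell$. Then $\|H\|\le1$, $\|HSH\|\le1$ and $\tr(H^2S)=r$. By \eqref{eq:phi}, $\|H\|_F^2\le2r+1$. Also, $\bar S-S$ is positive semidefinite with trace at most $1$. Lemma~\ref{lem:sketch} and Fact~\ref{fact:jl} give $\|U\|_F^2\le5(r+1)$, and
\begin{equation}\label{eq:approx}
\bigl|\,\|MY^{1/2}\|_F-\|HY^{1/2}\|_F\bigr|\le0.02\sqrt{r+1}\qquad\text{whenever }0\preceq Y\preceq2\lambda I .
\end{equation}

\emph{The stopping rule.} Since $Z(0)=\|U\bar S^{1/2}\|_F^2$, we get $Z(0)\le2.1(r+1)$, and $Z(0)\ge0.47r$ if $r\ge1$. On the cell, $\psi\le20R^2(r+1)$. So, by Fact~\ref{fact:bern}, every $\hat Z(\beta)$ is within $(r+1)/2000$ of $Z(\beta)$. If the cell stops, it follows that $r\le3\cdot10^6k$. If it does not, then $r\ge4\cdot10^5k$ and $r/3\le\hat Z(0)\le3r$. We assume the latter.

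\emph{The step size.} We have $\hat Z(1)\le1$, so a valid $\beta$ exists. Since $2^{-\ell}\psi\le1$ on the cell, $\hat Z(2^{-\ell})\ge\hat Z(0)/2$, and so $\beta>2^{-\ell}$. By minimality, $\hat Z(\beta)\ge\hat Z(\beta/2)/2>\hat Z(0)/60$. Therefore
\[
r/250\le Z(\beta)\le r/9 .
\]

\emph{Few inliers are lost.} Let $w'=w/(1+\beta\psi)$. Then
\[
P(w)-P(w')=\beta Z(\beta)\ge\beta r/250,\qquad G(w)-G(w')\le\beta\,\E_G\,\psi .
\]
We have $\|M\bar S^{1/2}\|\le\sqrt2+\eta\sqrt{2\lambda}\le1.43$, so \eqref{eq:cert} gives $\|M(\mu-c)\|^2\le9k$. By Fact~\ref{fact:jl},
\[
\E_G\,\psi\le\sigma^2\|U\|_F^2+\|U(\mu-c)\|^2\le5\sigma^2(r+1)+18k\le r/2500 .
\]
Thus $G(w)$ drops by at most a tenth of the drop in $P(w)$. Over all rounds it drops by at most $0.1$, which also maintains our assumption $G(w)\ge1/2$.

\emph{Progress.} Let $S'=S_{w'}$. By \eqref{eq:transfer} with $a=c$, we have $\|MS'^{1/2}\|_F^2\le2Z(\beta)+2\le r/4$. By \eqref{eq:approx}, $\tr(H^2S')\le r/2$. Lemma~\ref{lem:potential} and \eqref{eq:phi} now give
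\[
\Phi(S')\le\Phi(S)-r/4\le\Bigl(1-\frac1{4\ell^2}\Bigr)\Phi(S).
\]
Initially $\Phi\le\ell^2d$. After $\ell^3-1$ such rounds we would have $\Phi<1$, and hence $r<2$, which forces a stop.
\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:iid}: Proof of Theorem~\ref{thm:iid}}

Let $w$ be the true cell after filtering, and let $U=\Gamma M$ be its sketch in the rounding phase. Let $H=\phi(S_w)^\ell$ with $\phi(s)=\min\{s,1\}$. By \eqref{eq:phi} and Lemma~\ref{lem:filter}, whp $\|U\|_F^2\le5(r(S_w)+1)\le2\cdot10^7k$. So $\E_G\|U(X-\mu)\|^2\le500k=\varrho^2/20$.

It follows that the restriction of $w$ to $\{x:\|U(x-\mu)\|\le\varrho\}$ has $G$-mass at least $3/4$, and hence $P$-mass at least $3\alpha/4$. Whp its support contains an anchor $z$, and then $P(w_z)\ge3\alpha/4$. By Chernoff bounds, whp $z$ is heavy and every heavy anchor $z'$ has $P(w_{z'})\ge\alpha/4$. By maximality, some chosen anchor $z'$ of this cell satisfies $\|U(z-z')\|\le4\varrho$. Then $w'=w_{z'}$ is supported on $\{x:\|U(x-\mu)\|\le7\varrho\}$.

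Let $y=\mu_{w'}-\mu$. By Jensen's inequality and \eqref{eq:transfer} with $a=\mu$,
\[
\|My\|^2\le98\varrho^2+4k\|M\|^2=O(k).
\]
Let $\Pi$ project onto the eigenvectors of $S_w$ with eigenvalue at least $1$. In this subspace,
\[
\|\Pi y\|\le\|Hy\|\le\|My\|+\eta\|y\|.
\]
In its complement, \eqref{eq:mono} gives $\|(I-\Pi)(\mu_{w'}-\mu_w)\|^2\le4k$, and \eqref{eq:cert} gives $\|(I-\Pi)(\mu-\mu_w)\|^2\le4k+1$. Altogether $\|y\|\le O(\sqrt k)+\eta\|y\|$, so $\|y\|=O(\sqrt k)$.

By Lemma~\ref{lem:sketch}, the returned center of $w'$ is within $2\sqrt k$ of $\mu_{w'}$. The error is therefore $O(\sqrt k)$ with probability at least $0.9$, and Section~\ref{sec:boost} completes the proof.\qed

\section{Application: Clustering Mixture Models}\label{sec:app}

As in \cite{DKKLT22,DKLP23}, we list-decode and then remove the spurious candidates.

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Run the list decoder with failure probability $\tau/(2k)$. Since $s\le k$, with probability $1-\tau/2$ its list $L$ contains a point $c_i$ within $E$ of the mean $\mu_i$ of every $G_i$. In the same pass, store $O(k\log(k/\tau))$ further independent samples from $P$. In the arbitrary-order model, this is done by drawing their indices in advance.

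Let $\Pi$ project onto the span of $L$, and choose $t=\Theta(E)$ with $t^2\ge100(|L|+E^2)$. Say that $x$ \emph{supports} $c\in L$ if $\|\Pi(x-c)\|\le t$. We \emph{confirm} $c$ if at least an $\alpha/2$ fraction of the stored samples support it.

Since $\E_{G_i}\|\Pi(X-c_i)\|^2\le|L|+E^2$, the supporters of $c_i$ have $P$-mass at least $0.9\alpha$. Now suppose that $\|c-c_i\|\ge4t$ for every $i$. The unit vector $a_i$ along $c-c_i$ lies in the range of $\Pi$. So any supporter $x$ of $c$ satisfies $\langle x-\mu_i,a_i\rangle\ge4t-t-E\ge2t$. By Chebyshev's inequality in each component, the supporters of $c$ have $P$-mass at most $1/(4t^2)+\epsilon\le\alpha/5$.

By Chernoff bounds, with probability $1-\tau/2$, every $c_i$ is confirmed and every confirmed point is within $5t$ of some $\mu_i$. Take $C$ large enough that the separation is at least $100t$. Then a maximal set of confirmed points that are pairwise more than $10t$ apart has exactly one point for each component, and these centers are at least $90t$ apart.

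A sample from $G_i$ can be at least as close to another given center as to its own only if it deviates from $\mu_i$ by $40t$ in one fixed direction. So it is mislabeled with probability at most $s/(40t)^2\le0.01$.
\end{proof}

\section{Discussion}\label{sec:disc}

A majority of outliers can be handled in one pass with memory close to the size of the output, even when an adversary orders the stream. Two gaps remain in the arbitrary-order model. For $k=d^{o(1)}$, Theorem~\ref{thm:main} does not make the overheads in error and memory polylogarithmic at the same time. We also do not know whether some growth of the error with $d$ is necessary in subquadratic memory.

We have not optimized the logarithmic factors, which are large in Theorem~\ref{thm:iid}, and we have not analyzed finite precision. It would also be interesting to know whether the better rates available under higher-moment assumptions \cite{DKS18} can be reached with near-linear memory and polynomially many samples.

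\appendix
\section{Optimality of the Parameters}\label{app}

We record standard arguments for the lower bounds quoted in the introduction. They apply to algorithms that return at most $Ck$ vectors and succeed with probability $0.9$. We take $k$ to be an integer.

\paragraph{Error.}
This bound is known \cite{DKS18}. Let the coordinates of $P$ be independent, each equal to $\sqrt k$ with probability $\alpha$ and to $0$ otherwise. Conditioning on coordinate $j$ being nonzero gives an $\alpha$-component. The $d$ resulting means are pairwise at least $\sqrt{k/2}$ apart. If $d\ge2Ck$, every list is therefore at distance $\Omega(\sqrt k)$ from half of them.

\paragraph{List size and memory.}
Let $P$ be uniform on $k$ independent random vertices of a cube whose side is much larger than the error. With constant probability, rounding the list recovers at least half of these vertices. A fixed list does so with probability at most $2^k(Ck2^{-d})^{k/2}$. So, once $d$ is a large multiple of $\log k$, the list must have $\Omega(k)$ entries and the final memory state must take $2^{\Omega(dk)}$ values.

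\paragraph{Samples.}
Let $P=\alpha\mathcal N(\mu,I)+(1-\alpha)\delta_0$, where $\mu$ has a Gaussian prior whose variance tends to infinity. If $n<k/4$, then with probability $3/4$ no inlier is seen. Suppose that $k/4\le n\le cd$. With probability $3/4$, at most $4n/k$ inliers are seen. A ball of radius $C\sqrt k$ then has limiting posterior mass at most $(4eC^2c)^{d/2}$, since $\Pr[\chi^2_d\le sd]\le(es)^{d/2}$. For small $c$, the $Ck\le4Ccd$ balls around the list have total mass less than $1/2$. Hence error $O(\sqrt k)$ requires $n=\Omega(d+k)$.

\end{document}
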